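\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}}\def\bff{{\mathbf f}}\def\bfh{{\mathbf h}}
\def\bfu{{\mathbf u}}\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}
\def\bfz{{\mathbf z}}\def\bfF{{\mathbf F}}
\def\hh{{\underline{\mathbf h}}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfgam{{\boldsymbol\gamma}}
\def\bftet{{\boldsymbol\theta}}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}
\def\grM{{\mathfrak M}}\def\grS{{\mathfrak S}}
\def\eps{\varepsilon}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Rational points on biprojective complete intersections]{A short proof of Schindler's theorem on biprojective complete intersections}
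\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schindler's asymptotic formula for the number of rational points of bounded anticanonical height on complete intersections in biprojective space, with its secondary term and a power saving, under a slightly weaker hypothesis. A dilation argument transfers Weyl's inequality from cubes to lopsided boxes. One application of the circle method then covers boxes of all shapes, and one integration leads from boxes to the anticanonical height.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Schindler's work \cite{Sch16} on Manin's conjecture in biprojective space.

We begin with the setting. Let $\bfF=(F_1,\ldots,F_R)$ be a system of forms in $\Z[\bfx;\bfy]$ of common bidegree $(d_1,d_2)$, where $\bfx$ has $n_1$ coordinates and $\bfy$ has $n_2$. Let $X\subset\P_\Q^{n_1-1}\times\P_\Q^{n_2-1}$ be its zero locus, and put
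\[
n=n_1+n_2,\qquad d=d_1+d_2,\qquad \beta_i=n_i-Rd_i.
\]
With $|\cdot|$ the maximum norm, let $H(\bfx;\bfy)=|\bfx|^{\beta_1}|\bfy|^{\beta_2}$. The height of a rational point is the value of $H$ at primitive integer representatives. For $U\subset X$ open, $N_{U,H}(P)$ counts the points of $U(\Q)$ of height at most $P$.

Let $V_1^*$ and $V_2^*$ be the loci in $\A_\C^n$ on which the matrices $(\partial F_i/\partial x_j)$ and $(\partial F_i/\partial y_j)$, respectively, have rank less than $R$. Set
\[
K=n-\max\{\dim V_1^*,\dim V_2^*\}.
\]
Finally, let $\sigma=\grS J$ be the product of the singular series and the singular integral,
\[
\grS=\sum_{q\ge1}q^{-n}\sum_{\substack{\bfa\bmod q\\ \gcd(q,\bfa)=1}}\ \sum_{\bfz\bmod q}e\Big(\frac{\bfa\cdot\bfF(\bfz)}{q}\Big),\qquad
J=\int_{\R^R}\int_{[-1,1]^n}e(\bfgam\cdot\bfF(\bfz))\d\bfz\d\bfgam.
\]

\begin{theorem}\label{main}
Let $d_1,d_2\ge2$, and suppose that
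\begin{equation}\label{hyp}
K\ge 2^{d+1}R^2(R+2)\max\{d_1,d_2\}.
\end{equation}
Then there exist a dense Zariski-open subset $U\subset X$, a real number $C_1$ and $\eta>0$ with
\[
N_{U,H}(P)=\frac{\sigma}{4\zeta(\beta_1)\zeta(\beta_2)}P\log P+C_1P+O(P^{1-\eta}).
\]
\end{theorem}

Theorem 1.1 of \cite{Sch16} gives this formula for $K>3\cdot2^dd_1d_2R^3$. That condition implies \eqref{hyp}, since $d_1d_2\ge2\max\{d_1,d_2\}$ and $3R\ge R+2$. For smooth hypersurfaces, Schindler goes on to identify the leading constant with Peyre's \cite[\S\S2--3]{Sch16}. That computation is separate from the counting problem, and we do not repeat it.

The proof in \cite{Sch16} first counts solutions in boxes $|\bfx|\le P_1$, $|\bfy|\le P_2$, by two different applications of the circle method. If $\log P_1$ and $\log P_2$ are comparable, it uses the main theorem of \cite{Sch14}, which rests on a bihomogeneous differencing process. Otherwise it uses an asymptotic formula on each fibre, with uniform estimates for the singular series and integral of the fibre. A version of the hyperbola method of Blomer and Br\"udern \cite{BB} completes the argument. Mignot \cite{Mig} has carried this strategy over to hypersurfaces in toric varieties. Browning and Hu \cite{BH} need fewer variables for biquadratic hypersurfaces, and Hochfilzer \cite{Hoc} improves on \cite{Sch14} in bidegrees $(1,1)$ and $(2,1)$. More general hyperbola methods are developed in \cite{PS} and \cite{MSSW}.

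Our argument needs neither \cite{Sch14} nor \cite{BB}, and no asymptotic formula on individual fibres. It has three steps. Suppose that $P_2\le P_1$.
\begin{enumerate}
\item We cut the range of $\bfx$ into progressions of length about $P_2$ and difference $2^j$. For a suitable $j$, the ordinary Weyl inequality for cubes gives a saving on every piece. This replaces bihomogeneous differencing.
\item We use the circle method only to show that the normalised number of solutions hardly changes when $P_1$ is doubled. The major arc term does not depend on $P_1$, so it cancels and is never evaluated. The constant $\sigma$ comes from Birch's theorem at $P_1=P_2$.
\item We integrate the box count along a hyperbola. The result is exactly a logarithmically weighted count by height, and monotonicity removes the weight.
\end{enumerate}

Three ideas are taken from \cite{Sch16}: the form of the exceptional set, the use of Weyl's inequality on fibres, and the identification of a constant by comparing two formulae on boxes of one shape. Lemma \ref{weyl} is Birch's inequality \cite{Bir} with the coefficients tracked, as in \cite[\S5]{Sch16} and \cite[\S2]{SS}, and we include its proof. The paper \cite{SS} also treats mildly lopsided boxes, by modifying the geometry of numbers. In step (1), approximations to many multiples of a number combine into a sharper approximation to the number itself. This principle is familiar from Vinogradov's lemma, see for instance \cite[Lemma 3.2]{GT}. The removal of the weight in step (3) is a classical device of Landau.

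In section 2 we construct $U$, and in section 3 we state the results on boxes. Sections 4, 5 and 6 carry out the three steps. Beyond textbook facts we quote only the trivial bound for integer points (Lemma \ref{triv}), Birch's theorem for cubes (Theorem \ref{birch}) and Davenport's shrinking lemma (Lemma \ref{shrink}).

We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$, and $\|\cdot\|$ is the distance to the nearest integer vector in the maximum norm. A box is a product of intervals, and sums over vectors run over integer vectors. Unless we say otherwise, implied constants depend only on $\bfF$ and on the arbitrarily small number $\eps>0$. The hypotheses of Theorem \ref{main} are in force throughout.

\section{Geometric preliminaries}

The following standard bound is \cite[Theorem 3.1]{Bro} combined with B\'ezout's inequality.

\begin{lemma}\label{triv}
Let $Y\subset\A_\C^m$ be the zero set of polynomials of degree at most $\Delta$. For $T\ge1$ it has $O_{m,\Delta}(T^{\dim Y})$ integer points $\bfz$ with $|\bfz|\le T$.
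\end{lemma}

The locus $V_1^*$ contains the subspaces $\bfx=0$ and $\bfy=0$. Hence $n_1,n_2\ge K$, and in particular $\beta_1,\beta_2\ge2$. Write $V_{1,\bfy}^*\subset\A_\C^{n_1}$ for the fibre of $V_1^*$ over $\bfy$, and $V_{2,\bfx}^*\subset\A_\C^{n_2}$ for the fibre of $V_2^*$ over $\bfx$. The exceptional sets are
\[
Z_1=\{\bfx:\dim V_{2,\bfx}^*>n_2-K/2\},\qquad
Z_2=\{\bfy:\dim V_{1,\bfy}^*>n_1-K/2\}.
\]

\begin{lemma}\label{geo}
Each $Z_i\subset\A_\C^{n_i}$ is a closed cone, defined over $\Q$ and containing $0$, and $\dim Z_i\le n_i-K/2$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=2$. The set $V_{1,\bfy}^*$ is cut out by forms of positive degree in $\bfx$, so all its components pass through $0$. Its dimension is therefore the local dimension at $(0;\bfy)$ of the fibre of the projection $V_1^*\to\A^{n_2}$. By Chevalley's theorem \cite[13.1.3]{EGA}, local fibre dimension is upper semicontinuous. So $Z_2$ is closed, and it is defined over $\Q$ because the projection is. It is a cone containing $0$, as $V_{1,t\bfy}^*=V_{1,\bfy}^*$ for $t\ne0$ and $V_{1,0}^*=\A_\C^{n_1}$. Finally, the part of $V_1^*$ above $Z_2$ shows that
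\[
\dim Z_2+n_1-K/2\le\dim V_1^*\le n_1+n_2-K.\qedhere
\]
\end{proof}

We take
\[
U=\{(\bfx;\bfy)\in X:\bfx\notin Z_1,\ \bfy\notin Z_2\}.
\]
Every component of $X$ has codimension at most $R<K/2$ in biprojective space, so $U$ is dense in $X$. Lemmas \ref{triv} and \ref{geo} give
\begin{equation}\label{bad}
\#\{\bfz\in Z_i\cap\Z^{n_i}:|\bfz|\le P\}\ll P^{n_i-K/2}\le P^{n_i-Rd-1}\qquad(P\ge1).
\end{equation}

\section{Statement of the results on boxes}

For real $P_1,P_2\ge1$, let $N(P_1,P_2)$ count the integer solutions of $\bfF(\bfx;\bfy)=0$ with
\[
|\bfx|\le P_1,\qquad|\bfy|\le P_2,\qquad\bfx\notin Z_1,\qquad\bfy\notin Z_2,
\]
and put
\[
\nu(P_1,P_2)=P_1^{-\beta_1}P_2^{-\beta_2}N(P_1,P_2).
\]
If $P_1=P_2$ we may regard $\bfF$ as a system of forms of degree $d$ in $n$ variables. The \emph{Birch rank} of a system of $R$ forms is the codimension of the complex affine locus on which its Jacobian matrix has rank less than $R$.

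\begin{theorem}[Birch \cite{Bir}]\label{birch}
Let $\bfF$ be a system of $R$ integral forms of degree $d\ge2$ in $n$ variables, with Birch rank greater than $2^{d-1}(d-1)R(R+1)$. Then $\grS$ and $J$ converge, and for some $\delta>0$ the number of integer zeros $\bfz$ with $|\bfz|\le P$ is $\grS JP^{n-Rd}+O(P^{n-Rd-\delta})$.
\end{theorem}

For our system the locus in question lies in $V_1^*$, so the Birch rank is at least $K$. Thus \eqref{hyp}, Theorem \ref{birch} and \eqref{bad} yield
\begin{equation}\label{cube}
\nu(P,P)=\sigma+O(P^{-\delta})\qquad(P\ge1).
\end{equation}
We fix such a $\delta$ with $0<\delta\le1/(R+4)$. Our main task is to prove the following statement.

\begin{proposition}\label{stable}
For $1\le P_2\le P_1\le P_1'\le2P_1$ one has
\[
\nu(P_1',P_2)-\nu(P_1,P_2)\ll P_1^{-\delta}.
\]
\end{proposition}

Together with \eqref{cube}, it leads to a formula whose error term saves a power of the longer side of the box.

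\begin{theorem}\label{box}
There are measurable functions $r_1,r_2:[1,\infty)\to\R$ with $r_i(t)\ll t^{-\delta}$ such that, for all $P_1,P_2\ge1$,
\[
\nu(P_1,P_2)=\sigma+r_1(P_1)+r_2(P_2)+O(\max\{P_1,P_2\}^{-\delta}).
\]
\end{theorem}

Both results are proved in section 5.

\section{Exponential sums}

For $Q,D>0$ we define the major arcs
\[
\grM(Q,D)=\{\bfalp\in\T^R:\|q\bfalp\|\le Q/D\text{ for some integer }1\le q\le Q\}.
\]
They increase with $Q$. Multiplication by $q$ preserves the measure on $\T^R$, so
\begin{equation}\label{meas}
\operatorname{meas}\grM(Q,D)\ll Q^{R+1}D^{-R}.
\end{equation}
We use Davenport's shrinking lemma \cite[Lemma 12.6]{Dav} in the following form.

\begin{lemma}\label{shrink}
Let $L$ be a real symmetric $m\times m$ matrix. If $W\ge2$, $0<\xi\le1/W$ and $0<\rho\le1$, then
\[
\#\{\bfh\in\Z^m:|\bfh|<W,\ \|L\bfh\|<\xi\}\ll_m\rho^{-m}\,\#\{\bfh\in\Z^m:|\bfh|<\rho W,\ \|L\bfh\|<\rho\xi\}.
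\]
\end{lemma}

The next lemma is the usual Weyl inequality. We prove it in order to exhibit its uniformity.

\begin{lemma}\label{weyl}
Let $A,P\ge1$ and $Q,s>0$. Let $\bff$ be a system of $R$ integral forms of degree $k\ge2$ in $m$ variables, with coefficients bounded by $cA$ in modulus and with Birch rank at least $s$. Let $g$ be a real polynomial of degree less than $k$, and let $\mathcal B\subset\R^m$ be a box with sides at most $2P$. If $\bfalp\notin\grM(Q,AP^k)$, then
\[
\Sigma:=\sum_{\bfz\in\mathcal B}e(\bfalp\cdot\bff(\bfz)+g(\bfz))\ll P^{m+\eps}\Big(\frac{A^R}{Q}\Big)^{s/(2^{k-1}(k-1)R)}.
\]
The implied constant depends only on $c,k,m,R$ and $\eps$.
\end{lemma}

\begin{proof}
Define $T>0$ by $Q=C(AT^{k-1})^R$, where $C\ge1$ is large in terms of $c,k,m,R$. We have to show that $|P^{-m}\Sigma|^{2^{k-1}}\ll P^\eps T^{-s}$, which is trivial for $T<1$. If $T>P$, then $Q^{1+1/R}\ge(AP^{k-1})^{R+1}\ge AP^k$. Dirichlet's theorem then provides $1\le q\le Q$ with $\|q\bfalp\|\le Q^{-1/R}\le Q/(AP^k)$, contrary to assumption. So let $1\le T\le P$.

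For a tuple $\hh=(\bfh_1,\ldots,\bfh_{k-1})$ of $m$-vectors, consider the $m\times R$ matrix
\[
M(\hh)=\Big(\partial_{\bfh_1}\cdots\partial_{\bfh_{k-1}}\frac{\partial f_i}{\partial z_j}\Big)_{j,i},
\]
where $\partial_\bfh$ is the derivative along $\bfh$. Its entries are multilinear forms in $\hh$ with integer coefficients of size $O(A)$. If all vectors but $\bfh_l$ are fixed, then $M(\hh)\bfalp=L\bfh_l$ with $L$ symmetric. Differencing $k-1$ times turns $g$ into a constant, and leaves sums over boxes of a linear phase with gradient $M(\hh)\bfalp$. Hence
\[
|P^{-m}\Sigma|^{2^{k-1}}\ll P^{-km}\sum_{|\hh|\le2P}\prod_{j=1}^m\min\{P,\|(M(\hh)\bfalp)_j\|^{-1}\}.
\]
Put $W=\lceil5P\rceil$, fix $\bfh_2,\ldots,\bfh_{k-1}$, and divide $\T^m$ into half-open cubes of side $1/W$. If two values of $\bfh_1$ place $L\bfh_1$ in the same cube, their difference $\bfh$ satisfies $|\bfh|<W$ and $\|L\bfh\|<1/W$. The suprema of the product over the cubes add up to $O((P\log2P)^m)$. This gives the first of the bounds
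\begin{align*}
|P^{-m}\Sigma|^{2^{k-1}}&\ll P^{\eps-(k-1)m}\,\#\{\hh:|\hh|<W,\ \|M(\hh)\bfalp\|<1/W\}\\
&\ll P^\eps T^{-(k-1)m}\,\#\{\hh:|\hh|<T,\ \|M(\hh)\bfalp\|<T^{k-1}P^{-k}\},
\end{align*}
in which $\hh$ is integral. The second follows by applying Lemma \ref{shrink} with $\rho=T/W$ to each of $\bfh_1,\ldots,\bfh_{k-1}$ in turn.

Suppose that for some $\hh$ in the last set, $M(\hh)$ has a non-singular $R\times R$ submatrix $M_0$. Put $q=|\det M_0|$. Then $1\le q\ll(AT^{k-1})^R=Q/C$, and on multiplying $M_0\bfalp$ by the adjugate of $M_0$ we get
\[
\|q\bfalp\|\ll(AT^{k-1})^{R-1}T^{k-1}P^{-k}=\frac{Q}{CAP^k}.
\]
For $C$ large this contradicts $\bfalp\notin\grM(Q,AP^k)$. So the last set lies in the cone $Y\subset\A_\C^{(k-1)m}$ on which $M(\hh)$ has rank less than $R$.

On the diagonal $\bfh_1=\dots=\bfh_{k-1}=\bfz$, the matrix $M(\hh)$ is $(k-1)!$ times the transposed Jacobian of $\bff$ at $\bfz$. Thus $Y$ meets this $m$-dimensional subspace in dimension at most $m-s$. All components of $Y$ contain $0$, so the affine dimension theorem gives $\dim Y\le(k-1)m-s$. An application of Lemma \ref{triv} finishes the proof.
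\end{proof}

From now until the end of the proof of Proposition \ref{stable}, we let $1\le P_2\le P_1$ and $D=P_1^{d_1}P_2^{d_2}$. Define
\[
S(\bfalp)=\sum_{\substack{|\bfy|\le P_2\\ \bfy\notin Z_2}}\ \sum_{|\bfx|\le P_1}e(\bfalp\cdot\bfF(\bfx;\bfy)),
\]
and let $S_0(\bfalp)$ be the same sum without the condition $\bfy\notin Z_2$. Put $\kappa=K/(2^d(d-1)R)$. By \eqref{hyp} we have $d\kappa\ge2R(R+2)\max\{d_1,d_2\}$, and so
\begin{equation}\label{kappa}
\kappa\ge R+2,\qquad K/2\ge d\kappa\ge2Rd_2(R+2).
\end{equation}
We now come to the passage from cubes to lopsided boxes.

\begin{lemma}\label{dilate}
If $1\le Q\le P_2^d$ and $\bfalp\notin\grM(Q,D)$, then $S_0(\bfalp)\ll P_1^{n_1}P_2^{n_2+\eps}Q^{-\kappa}$.
\end{lemma}

\begin{proof}
Put $b=2^{d_1}$ and $Q_0=(Q/(2b))^{1/2}$, and let $l\ge0$ be the integer with $2^l\le P_1/P_2<2^{l+1}$. We claim that
\begin{equation}\label{claim}
b^j\bfalp\notin\grM(Q_0,P_2^d)\quad\text{for some }0\le j\le l.
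\end{equation}
If not, lift $\bfalp$ to $\R^R$ and write, for each $0\le j\le l$,
\[
b^j\bfalp=\bfa_j/q_j+\bftet_j,\qquad\bfa_j\in\Z^R,\quad1\le q_j\le Q_0,\quad q_j|\bftet_j|\le Q_0P_2^{-d}.
\]
For $j<l$ the vector
\[
q_jq_{j+1}(\bftet_{j+1}-b\bftet_j)=bq_{j+1}\bfa_j-q_j\bfa_{j+1}
\]
is integral and has norm at most $(1+b)Q_0^2P_2^{-d}<1$, so it vanishes. Hence $\bftet_0=b^{-l}\bftet_l$. Since $b^{l+1}P_2^d>D$, we obtain
\[
\|q_0\bfalp\|\le q_0b^{-l}|\bftet_l|\le Q_0^2b^{-l}P_2^{-d}\le bQ_0^2/D\le Q/D.
\]
As $q_0\le Q$, this contradicts $\bfalp\notin\grM(Q,D)$ and proves \eqref{claim}.

With $j$ as in \eqref{claim}, write $\bfx=\bfx_0+2^j\bfz$, where $\bfx_0$ runs over the $2^{jn_1}$ residues modulo $2^j$. For each $\bfx_0$, the vector $\bfz$ ranges over a cube of side $2P_1/2^j\ge2P_2$, which we cut into $O((P_1/(2^jP_2))^{n_1})$ boxes with sides at most $2P_2$. This splits $S_0(\bfalp)$ into $O((P_1/P_2)^{n_1})$ sums over boxes in $(\bfz;\bfy)$, all with sides at most $2P_2$. In each of them the phase is
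\[
\bfalp\cdot\bfF(\bfx_0+2^j\bfz;\bfy)=b^j\bfalp\cdot\bfF(\bfz;\bfy)+g(\bfz;\bfy),
\]
where $g$ has total degree less than $d$. Apply Lemma \ref{weyl} to $\bfF$ and $b^j\bfalp$, with $A=1$, $P=P_2$, $k=d$, $s=K$ and with $Q_0$ in place of $Q$. It bounds each sum by $O(P_2^{n+\eps}Q_0^{-2\kappa})$, and the lemma follows.
\end{proof}

For large $Q$ we use Lemma \ref{weyl} on the fibres instead. The outcome is a single estimate, valid for every $Q$ and every shape of box.

\begin{lemma}\label{minor}
If $Q\ge1$ and $\bfalp\notin\grM(Q,D)$, then $S(\bfalp)\ll P_1^{n_1+\eps}P_2^{n_2}Q^{-R-2}$.
\end{lemma}

\begin{proof}
First let $Q\le P_2^{2Rd_2}$. We bound $S-S_0$ by \eqref{bad}, and apply Lemma \ref{dilate} with $\min\{Q,P_2^d\}$ in place of $Q$. This gives
\[
S(\bfalp)\ll P_1^{n_1+\eps}P_2^{n_2}\big(P_2^{-K/2}+P_2^{-d\kappa}+Q^{-\kappa}\big).
\]
By \eqref{kappa}, each term in the bracket is at most $Q^{-R-2}$.

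Now let $Q>P_2^{2Rd_2}$. For $\bfy\notin Z_2$ with $|\bfy|\le P_2$, the system $\bfF(\,\cdot\,;\bfy)$ has degree $d_1$, Birch rank at least $K/2$, and coefficients $O(A)$ with $A=P_2^{d_2}$. We have $AP_1^{d_1}=D$ and $A^R/Q\le Q^{-1/2}$. By Lemma \ref{weyl}, the sum over $\bfx$ is therefore
\[
\ll P_1^{n_1+\eps}Q^{-K/(2^{d_1+1}(d_1-1)R)}\le P_1^{n_1+\eps}Q^{-\kappa}\le P_1^{n_1+\eps}Q^{-R-2}.
\]
It remains to sum over $\bfy$.
\end{proof}

\section{Circle method}

\begin{proof}[Proof of Proposition \ref{stable}]
We may assume $P_1\ge2$, as $\nu$ is bounded on bounded sets. Let $1\le Q\le P_1^{1/4}$ and write $\grM=\grM(Q,D)$. Note that $P_1^{n_1}P_2^{n_2}D^{-R}=P_1^{\beta_1}P_2^{\beta_2}$. The integral of $S$ over $\T^R$ counts the same solutions as $N(P_1,P_2)$, except that $\bfx\in Z_1$ is allowed. So \eqref{bad} and $D\le P_1^d$ give
\[
N(P_1,P_2)=\int_{\T^R}S(\bfalp)\d\bfalp+O(P_1^{\beta_1-1}P_2^{\beta_2}).
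\]

The complement of $\grM$ is the union of the sets $\grM(2^{j+1}Q,D)\setminus\grM(2^jQ,D)$ for $j\ge0$. By \eqref{meas} and Lemma \ref{minor},
\[
\int_{\T^R\setminus\grM}|S(\bfalp)|\d\bfalp\ll\sum_{j\ge0}\frac{(2^jQ)^{R+1}}{D^R}\cdot\frac{P_1^{n_1+\eps}P_2^{n_2}}{(2^jQ)^{R+2}}\ll P_1^{\beta_1+\eps}P_2^{\beta_2}Q^{-1}.
\]

The set $\grM$ consists of the points $\bfalp=\bfa/q+\bfgam/D$ with
\begin{equation}\label{range}
1\le q\le Q,\qquad\bfa\bmod q,\qquad\gcd(q,\bfa)=1,\qquad|\bfgam|\le Q/q.
\end{equation}
This representation is unique: distinct fractions $\bfa/q$ and $\bfa'/q'$ are at least $1/(qq')$ apart, and $2Q^2<P_1^2\le D$. For such $\bfalp$ and $\bfx\equiv\bfz\bmod q$, bihomogeneity gives
\[
e(\bfalp\cdot\bfF(\bfx;\bfy))=e(\bfa\cdot\bfF(\bfz;\bfy)/q)\,e(\bfgam\cdot\bfF(\bfx/P_1;\bfy/P_2)).
\]
As $\bfx$ runs through its residue class, $\bfu=\bfx/P_1$ runs through a grid of mesh $q/P_1$ in $[-1,1]^{n_1}$. On this cube the last factor has gradient $O(Q/q)$ as a function of $\bfu$. Its sum over the grid thus equals $(P_1/q)^{n_1}$ times its integral, up to an error $O((P_1/q)^{n_1}Q/P_1)$. Summing over $\bfz$ and $\bfy$, we find that
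\[
S(\bfa/q+\bfgam/D)=P_1^{n_1}P_2^{n_2}\big(G(q,\bfa,\bfgam)+O(Q/P_1)\big),
\]
where
\[
G(q,\bfa,\bfgam)=\frac1{q^{n_1}P_2^{n_2}}\sum_{\substack{|\bfy|\le P_2\\ \bfy\notin Z_2}}\ \sum_{\bfz\bmod q}e\Big(\frac{\bfa\cdot\bfF(\bfz;\bfy)}q\Big)\int_{[-1,1]^{n_1}}e(\bfgam\cdot\bfF(\bfu;\bfy/P_2))\d\bfu.
\]
Neither $G$ nor the range \eqref{range} involves $P_1$. Summing and integrating $G$ over that range therefore produces a number $I(P_2,Q)$ which is independent of $P_1$. The range has total measure $O(Q^{R+1})$, and $\d\bfalp=D^{-R}\d\bfgam$. Altogether we have shown that
\[
\nu(P_1,P_2)=I(P_2,Q)+O\big(Q^{R+2}P_1^{-1}+P_1^\eps Q^{-1}\big).
\]
We apply this to $P_1$ and to $P_1'$, with the same value $Q=P_1^{1/(R+3)}$, and subtract. The difference is $O(P_1^{\eps-1/(R+3)})$, which suffices because $\delta\le1/(R+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
Summing Proposition \ref{stable} over dyadic intervals, we see that its conclusion holds for all $P_1'\ge P_1\ge P_2$. Hence $\nu(P_1,P_2)$ has a limit as $P_1\to\infty$, which we call $\sigma+r_2(P_2)$, and
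\[
\nu(P_1,P_2)=\sigma+r_2(P_2)+O(P_1^{-\delta})\qquad(P_1\ge P_2).
\]
As a pointwise limit of measurable functions, $r_2$ is measurable. Taking $P_1=P_2$ and comparing with \eqref{cube} gives $r_2(P_2)\ll P_2^{-\delta}$. Our hypotheses and the definition of $\nu$ are symmetric in $\bfx$ and $\bfy$, so likewise
\[
\nu(P_1,P_2)=\sigma+r_1(P_1)+O(P_2^{-\delta})\qquad(P_2\ge P_1),
\]
with $r_1(P_1)\ll P_1^{-\delta}$. In each of the two formulae, the missing term $r_i(P_i)$ is absorbed by the error.
\end{proof}

\section{Passage to the anticanonical height and M\"obius inversion}

Let $\Upsilon(P)$ count the integer solutions of $\bfF(\bfx;\bfy)=0$, primitive or not, with $\bfx\notin Z_1$, $\bfy\notin Z_2$ and $H(\bfx;\bfy)\le P$. These have $|\bfx|,|\bfy|\ge1$, since $0\in Z_i$. Put $\eta=\delta/(4\beta_1+4\beta_2)$.

\begin{lemma}\label{hyper}
There is a real number $B$ such that, for all $P>0$,
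\[
\Upsilon(P)=\sigma P\log P+(B+\sigma)P+O(P^{1-\eta}).
\]
\end{lemma}

\begin{proof}
For $P<3$ the claim is trivial, because $\Upsilon$ is bounded there and vanishes for $P<1$. A solution is counted by $N(t^{1/\beta_1},(P/t)^{1/\beta_2})$ exactly when $|\bfx|^{\beta_1}\le t\le P|\bfy|^{-\beta_2}$. So for $P\ge1$ we have the identity
\[
\Phi(P):=\int_1^P\Upsilon(t)\frac{\d t}t=\int_1^PN\big(t^{1/\beta_1},(P/t)^{1/\beta_2}\big)\frac{\d t}t,
\]
each solution with $H(\bfx;\bfy)\le P$ contributing $\log(P/H(\bfx;\bfy))$ to both integrals. On the right we have $N=P\nu$, and the larger of the two arguments is at least $P^{1/(\beta_1+\beta_2)}$. Theorem \ref{box} now yields
\[
\frac{\Phi(P)}P=\sigma\log P+\sum_{i=1}^2\beta_i\int_1^{P^{1/\beta_i}}r_i(u)\frac{\d u}u+O(P^{-4\eta}\log P).
\]
The two integrals may be extended to infinity at a cost of $O(P^{-\delta/\beta_i})$. Hence
\[
\Phi(P)=\sigma P\log P+BP+O(P^{1-3\eta}),\qquad B=\sum_{i=1}^2\beta_i\int_1^\infty r_i(u)\frac{\d u}u.
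\]
Now let $P\ge3$ and $\tau=P^{-2\eta}$. As $\Upsilon$ is non-decreasing,
\[
\frac{\Phi(P)-\Phi(Pe^{-\tau})}\tau\le\Upsilon(P)\le\frac{\Phi(Pe^\tau)-\Phi(P)}\tau.
\]
Both outer expressions equal $\sigma P\log P+(B+\sigma)P+O(\tau P\log P+\tau^{-1}P^{1-3\eta})$, and this error is $O(P^{1-\eta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each point of $U(\Q)$ is represented by four pairs of primitive integer vectors, and the $Z_i$ are cones. M\"obius inversion in $\bfx$ and in $\bfy$ therefore gives
\[
N_{U,H}(P)=\frac14\sum_{k,l\ge1}\mu(k)\mu(l)\,\Upsilon\Big(\frac P{k^{\beta_1}l^{\beta_2}}\Big).
\]
We insert Lemma \ref{hyper} into every term. Since $\beta_i(1-\eta)>1$, all the resulting series converge absolutely, and the errors add up to $O(P^{1-\eta})$. The coefficient of $P\log P$ is $\sigma/(4\zeta(\beta_1)\zeta(\beta_2))$, and that of $P$ is
\[
C_1=\frac14\sum_{k,l\ge1}\frac{\mu(k)\mu(l)}{k^{\beta_1}l^{\beta_2}}\big(B+\sigma-\sigma\log(k^{\beta_1}l^{\beta_2})\big).\qedhere
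\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem{BB} V. Blomer and J. Br\"udern, \emph{Counting in hyperbolic spikes: the diophantine analysis of multihomogeneous diagonal equations}, J. Reine Angew. Math. \textbf{737} (2018), 255--300.

\bibitem{Bro} T. D. Browning, \emph{Quantitative arithmetic of projective varieties}, Progr. Math. \textbf{277}, Birkh\"auser, 2009.

\bibitem{BH} T. D. Browning and L. Q. Hu, \emph{Counting rational points on biquadratic hypersurfaces}, Adv. Math. \textbf{349} (2019), 920--940.

\bibitem{Dav} H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

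\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Hoc} L. Hochfilzer, \emph{Systems of bihomogeneous forms of small bidegree}, arXiv:2305.16159.

\bibitem{Mig} T. Mignot, \emph{Points de hauteur born\'ee sur les hypersurfaces lisses des vari\'et\'es toriques}, arXiv:1411.7249.

\bibitem{MSSW} V. Mitankin, L. Sch\"afer, D. Schindler and F. Wilsch, \emph{On everywhere locally soluble varieties in families over toric bases}, arXiv:2609.01825.

\bibitem{PS} M. Pieropan and D. Schindler, \emph{Hyperbola method on toric varieties}, arXiv:2001.09815.

\bibitem{Sch14} D. Schindler, \emph{Bihomogeneous forms in many variables}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 483--506.

\bibitem{Sch16} D. Schindler, \emph{Manin's conjecture for certain biprojective hypersurfaces}, J. Reine Angew. Math. \textbf{714} (2016), 209--250; arXiv:1307.7069.

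\bibitem{SS} D. Schindler and E. Sofos, \emph{Sarnak's saturation problem for complete intersections}, arXiv:1705.09133.

\end{thebibliography}

\end{document}
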